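\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\let\le\leqslant
\let\ge\geqslant
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ent}{\operatorname{H}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Se}{\mathcal S^\infty}
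\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\lsec}{\lambda_{\mathrm{sec}}}
\newcommand{\ext}[1]{\lVert{\wedge}#1\rVert}

\title[A short proof of entropic continuity]
{A short proof of the entropic continuity\\ of Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $C^\infty$ diffeomorphisms in any dimension, convergence of invariant
measures and of their entropies was recently shown to imply convergence of
the sums of positive Lyapunov exponents, when the ergodic components of the
limit have entropy above the second-largest exterior growth rate.  We give
a short proof of this theorem, under a weaker hypothesis that involves only
the exponents of the limit measure.  It rests on a Ruelle inequality for
limits of unstable bundles, obtained from a quantitative Sard estimate, and
uses neither unstable manifolds nor a decomposition of orbits into
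hyperbolic and neutral blocks.  We also deduce stable strong positive
recurrence and the stability of measures of maximal entropy.
\end{abstract}

\maketitle
\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}

\subsection{Entropy and continuity of exponents}

Let $f$ be a diffeomorphism of a closed Riemannian manifold $M$ of dimension
$d\ge2$, and let $\mu$ be an invariant probability.  Oseledets'
theorem~\cite{Oseledets} provides Lyapunov exponents
$\chi_1(x)\ge\dots\ge\chi_d(x)$ at almost every point, and Ruelle's
inequality~\cite{Ruelle} bounds the entropy $h_\mu(f)$ by
\[
 S^+(\mu,f):=\int\sum_{i=1}^d\max\{\chi_i(x),0\}\dd\mu(x).
\]
This quantity is not continuous in $\mu$, because the unstable spaces of
nearby measures may come close to directions that $\mu$ contracts.  Entropic
continuity is the principle that, for a smooth map, such a degeneration
costs entropy.

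The principle was discovered by Buzzi, Crovisier and
Sarig~\cite{BCSLyapunov} for $C^\infty$ surface diffeomorphisms, and they
derived strong positive recurrence from it in~\cite{SPR}.
Burguet~\cite{BurguetCr} treated surfaces in finite smoothness, and Buzzi's
notes~\cite{BuzziNotes} prove a weaker surface statement that suffices at
maximal entropy.  Delplanque and Li~\cite{DL} considered noninvertible maps
and measures whose exponents are all positive.

For diffeomorphisms in arbitrary dimension the theorem is due
to~\cite{Source}.  There the entropy is computed on an unstable plaque by
Ledrappier--Young theory~\cite{LY}.  The plaque is followed through the
red--blue reparametrization tree of Ben Ovadia and Burguet~\cite{BOB}, and
orbits are cut into hyperbolic and neutral blocks at record times.  Further
arguments deal with the cyclic components of an iterate and with nonergodic
measures.  The proof below needs none of these steps.  Apart from textbook
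facts on entropy and semialgebraic sets, its inputs are Oseledets' theorem,
Ruelle's inequality and the Yomdin--Gromov algebraic lemma.

\subsection{Main results}

Write $\cM(f)$ for the set of $f$-invariant Borel probabilities and
$\tau_\mu$ for the ergodic decomposition of $\mu\in\cM(f)$.  Measures
converge in the weak$^*$ sense.  For $0\le q\le d-1$ put
\[
 \lambda_q(f):=\lim_{n\to\infty}\frac1n\log\|{\wedge}^qdf^n\|_\infty,
 \qquad
 \lsec(f):=\max_{0\le q<q'\le d-1}\min\{\lambda_q(f),\lambda_{q'}(f)\},
\]
with $\lambda_0(f)=0$.  Let $S_q:=\chi_1+\dots+\chi_q$ and $S_0:=0$.  For an
ergodic measure $\rho$, the almost sure value of $S_q$ is written
$S_q(\rho)$.

At an Oseledets-regular point, $E^u(x)$ and $E^{cs}(x)$ are the sums of the
Oseledets spaces with positive and with nonpositive exponents.  Let
$\wh M_q$ be the bundle of $q$-planes in $TM$, and let
$\pi:\wh M=\bigsqcup_{q=0}^d\wh M_q\to M$ be the projection.  The space
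$\wh M$ is compact, and $f$ acts on it by $F_f(x,E)=(fx,df_xE)$.  The
\emph{unstable lift} $\wh\nu^u$ of an invariant measure $\nu$ is its image
under $x\mapsto(x,E^u(x))$.

\begin{mainthm}[Entropic continuity]\label{thm:A}
Suppose that $f_n\to f$ in $\Diff^\infty(M)$, and that $\nu_n\in\cM(f_n)$
and $\mu\in\cM(f)$ satisfy $\nu_n\to\mu$ and $h_{\nu_n}(f_n)\to h_\mu(f)$.
Suppose also that
\begin{equation}\label{eq:gap}
 h_\rho(f)>\lsec(f)\quad\text{for $\tau_\mu$-almost every }\rho,
\end{equation}
or merely that, for some $k\in\{1,\dots,d-1\}$,
\begin{equation}\label{eq:weak-gap}
 h_\rho(f)>\max_{0\le q\le d-1,\ q\ne k}S_q(\rho)
 \quad\text{for $\tau_\mu$-almost every }\rho.
\end{equation}
Then $\wh\nu_n^u\to\wh\mu^u$ and $S^+(\nu_n,f_n)\to S^+(\mu,f)$.
\end{mainthm}

The convergence of $S^+$ under \eqref{eq:gap} is
\cite[Theorem~A]{Source}.  To see that \eqref{eq:gap} implies
\eqref{eq:weak-gap}, note that $\lambda_1(f)\ge0$, since no iterate
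contracts volume everywhere.  So the largest $\lambda_q(f)$ is attained at
some $k\ge1$, and
\begin{equation}\label{eq:k}
 S_q(\rho)\le\lambda_q(f)\le\lsec(f)\qquad(0\le q\le d-1,\ q\ne k).
\end{equation}

For $\chi,\eps,K>0$, the \emph{Pesin block} $\Lambda_f(\chi,\eps,K)$
consists of the points $x$ having a splitting $T_xM=E^-\oplus E^+$ such that
\begin{equation}\label{eq:block}
 \max\bigl\{\|df^m|_{df^jE^-}\|,\ \|df^{-m}|_{df^jE^+}\|\bigr\}
 \le Ke^{-\chi m+\eps|j|}\qquad(j\in\Z,\ m\ge0).
\end{equation}
Following \cite{SPR}, $f$ is \emph{strongly positively recurrent} (SPR) when
some $\chi>0$ has this property: to each $\eps>0$ correspond $K,\tau>0$ and
$h_0<\htop(f)$ such that all ergodic measures of entropy above $h_0$ give
$\Lambda_f(\chi,\eps,K)$ mass above $\tau$.  We abbreviate ``measure of
maximal entropy'' to MME, and give the $C^\infty$ topology to
\[
 \Se:=\{g\in\Diff^\infty(M):\htop(g)>\lsec(g)\}.
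\]
The next statement is \cite[Theorem~B]{Source}.

\begin{mainthm}[Stable SPR]\label{thm:B}
\leavevmode
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=10mm]
\item All maps in $\Se$ are SPR.
\item Topological entropy is continuous on $\Se$.
\item The number of ergodic MMEs is finite and upper semicontinuous on $\Se$.
\item Let $g_n\to g$ in $\Se$, and let $\nu_n\in\cM(g_n)$ satisfy
$\nu_n\to\mu$ and $h_{\nu_n}(g_n)\to\htop(g)$.  Then $\mu$ is an MME of $g$
and $S^+(\nu_n,g_n)\to S^+(\mu,g)$.  Among pairs $(\mu,g)$ of a probability
and a map in $\Se$, those for which $\mu$ is an MME of $g$ form a closed
set, on which $S^+$ is continuous.
\item If $f\in\Se$ has only one MME, then so does every $g$ near $f$.  On a
neighborhood of $f$, this measure $\mu_g$, its entropy and $S^+(\mu_g,g)$
depend continuously on $g$.
\end{enumerate}
\end{mainthm}

Both theorems come from one inequality.  Extend entropy to finite invariant
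measures by $h_{c\nu}=c\,h_\nu$ for $c\ge0$, so that it becomes additive.
For a linear map $A$ write $\ext{A}:=\max_{q\ge0}\|{\wedge}^qA\|$, where
$\|{\wedge}^0A\|=1$, and set
\[
 \Psi_f(x,E):=\log\ext{(df_x|_E)},\qquad
 \Sigma_f(x,E):=\lim_{p\to\infty}\frac1p\Psi_{f^p}(x,E).
\]
The limit exists almost everywhere for each $F_f$-invariant measure.  It is
the sum of the positive exponents along $E$; see Lemma~\ref{lem:planes}.

\begin{mainthm}[Ruelle's inequality in the limit]\label{thm:C}
Let $f_n\to f$ in $\Diff^\infty(M)$, and let $\nu_n$ be $f_n$-invariant
measures of mass at most one such that $\wh\nu_n^u\to\wh\eta$.  Then, for
every $F_f$-invariant Borel set $B\subset\wh M$,
\[
 \limsup_{n\to\infty}h_{\nu_n}(f_n)
 \le h_{\pi_*(\wh\eta|_{B^c})}(f)+\int_B\Sigma_f\dd\wh\eta .
\]
\end{mainthm}

No ergodicity or hyperbolicity is assumed here.  The case $B=\varnothing$,
applied along subsequences, is Newhouse's theorem~\cite{Newhouse}:
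\begin{equation}\label{eq:usc}
 \limsup_{n\to\infty}h_{\nu_n}(f_n)\le h_\mu(f)
 \quad\text{whenever }\nu_n\to\mu .
\end{equation}

\bigskip
\noindent{\bf Strategy and organization.}\,\,
Fix a large iterate $g$ and a fine grid.  Yomdin's reparametrization lemma
places the current point of an orbit in a $C^r$-small $d$-dimensional chart,
which the past itinerary determines up to a small amount of information.
After many steps, the derivative of this chart at the point takes values
almost in $E^u$.  The quantitative Sard theorem then leaves only about
$\ext{(dg|_{E^u})}$ possibilities for the next grid cube.  The information
in that cube is also at most its conditional entropy given the last $m$
cubes.  Both bounds concern a single step, so we may use the first when the
lifted orbit is in $B$ and the second when it is not.  Both pass to weak
limits, which gives Theorem~\ref{thm:C}.  An invariant $k$-plane other than
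$E^u$ carries at most $k-1$ positive exponents, and Theorem~\ref{thm:A}
follows by taking for $B$ the set of these planes.

The study of limits of unstable lifts goes back to
\cite{BCSLyapunov}, and the selection of the index $k$ by Ruelle's
inequality is taken from~\cite{Source}.  Nested full-dimensional
reparametrizations were used by Buzzi~\cite{Buzzi97} to prove upper
semicontinuity of entropy without Pesin theory.  The Sard estimate is
Yomdin's~\cite{Yomdin83}.  Covers of polynomial images under singular value
constraints also occur in the work of Tang and Li~\cite{TL}, who bound local
entropy from above by the drop of $S^+$.  Our contribution is to combine the
two one-step bounds in Proposition~\ref{prop:fixed}.  We do not recover the
finer comparison between the drops of entropy and of exponent obtained for
surfaces in~\cite{BCSLyapunov}, and we do not revisit the examples
of~\cite{Source}.

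Section~\ref{sec:prelim} proves the two estimates of Yomdin from the
algebraic lemma.  Section~\ref{sec:fixed} contains the entropy bound, and
Section~\ref{sec:continuity} deduces Theorems~\ref{thm:C} and~\ref{thm:A}.
Section~\ref{sec:SPR} proves Theorem~\ref{thm:B}.  Invariant manifolds
appear only in that last section.

\section{Semialgebraic and spectral preliminaries}\label{sec:prelim}

The theorems do not depend on the Riemannian metric.  We therefore embed $M$
in some $\R^D$ and use the induced metric.  Put $Q=[0,1]^d$.  For an integer
$r\ge2$ and a $C^r$ map $\phi$ defined on a cube, let
$\|\phi\|_r:=\max_{1\le s\le r}\|d^s\phi\|_\infty$.  The letter $C$ stands
for constants $\ge1$ that depend only on $r,d,D$ and may change from line to
line.  An \emph{$\eps$-grid} is a partition of $\R^D$ into the cubes
$u+\eps(z+[0,1)^D)$, $z\in\Z^D$, for some $u\in\R^D$.  We identify it with
the finite partition that it induces on $M$.

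\subsection{Exterior norms and invariant planes}

In terms of singular values, $\ext{A}=\prod_i\max\{1,s_i(A)\}$.  In
particular $\ext A=1$ if $\|A\|\le1$.  Since
$|s_i(A)-s_i(A')|\le\|A-A'\|$, maps defined on spaces of dimension at most
$d$ satisfy
\begin{equation}\label{eq:wedge}
 \ext{(AA')}\le\ext{A}\,\ext{A'},\qquad
 \ext{A}\le2^d\ext{A'}\quad\text{if }\|A-A'\|\le1 .
\end{equation}

Let $\Phi_f(x,E):=\log|\det(df_x|_E)|$, with $\Phi_f=0$ on $\wh M_0$.  If
$f_n\to f$ in $C^1$, then $F_{f_n}$, $\Phi_{f_n}$ and $\Psi_{f_n}$ converge
uniformly to the continuous maps $F_f$, $\Phi_f$ and $\Psi_f$.  Hence a
limit of $F_{f_n}$-invariant measures is $F_f$-invariant.

\begin{lemma}[Exponents along invariant planes]\label{lem:planes}
Let $\wh\eta$ be a finite $F_f$-invariant measure.  For $\wh\eta$-almost
every $(x,E)$, the plane $E$ is the sum of its intersections with the
Oseledets spaces at $x$.  It thus selects $\dim E$ of the exponents
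$\chi_1(x),\dots,\chi_d(x)$.  The sum of the selected exponents is the
Birkhoff average of $\Phi_f$ at $(x,E)$, and the sum of the positive
selected exponents is $\Sigma_f(x,E)$.
\end{lemma}

\begin{proof}
Apply the two-sided Oseledets theorem to the cocycle $df_x|_E$ over
$(F_f,\wh\eta)$.  It splits $E$ into subspaces on each of which
$\lim_{p\to\pm\infty}\frac1p\log|df^pv|$ has a single value for $v\ne0$.  At
a regular point $x$, such vectors lie in the Oseledets space of $x$ with
that exponent.  The last assertion is the formula for the growth of exterior
powers in the same theorem.
\end{proof}

In particular,
\begin{equation}\label{eq:Splus}
 S^+(\nu,f)=\int\Phi_f\dd\wh\nu^u\qquad(\nu\in\cM(f)).
\end{equation}

\subsection{Reparametrization and near-critical values}

A semialgebraic subset of $\R^N$ has \emph{complexity} at most $b$ if it is a
Boolean combination of at most $b$ polynomial inequalities of degree at most
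$b$.  Its number of connected components is then bounded in terms of $N$ and
$b$, as is the complexity of any set derived from it by a fixed first-order
formula.  Injective semialgebraic maps preserve dimension.  For these facts
see~\cite{BCR}.

\begin{theorem}[Yomdin--Gromov algebraic lemma
\cite{Gromov,BurguetAlg,BN}]\label{thm:YG}
Let $Z\subset[-2,2]^N$ be semialgebraic, of complexity at most $b$ and
dimension at most $q$.  Then $Z$ is covered by the images of $C^r$ maps
$\theta:[0,1]^q\to\overline Z$ with $\|\theta\|_r\le1$, whose number is
bounded in terms of $N$, $b$ and $r$.
\end{theorem}

In \cite[Theorem~1]{BN} the cubes are open.  The form above follows by
applying that statement with $r+1$, extending by continuity and subdividing.

Part (a) of the next lemma is Yomdin's reparametrization lemma
\cite{Yomdin87,Gromov}, and part (b) is a form of his quantitative Sard
theorem~\cite{Yomdin83}.  We prove both.  The count of cubes in Step~4 is a
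Vitushkin-type argument; compare~\cite{FY}.

\begin{lemma}[Two estimates of Yomdin]\label{lem:yomdin}
There is $C_0=C_0(r,d,D)\ge1$ with the following property.  Let $L\ge1$, let
$\phi:Q\to\R^D$ be $C^r$ with $\|\phi\|_r\le L$, and let $\cP$ be a
$1$-grid.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=10mm]
\item For each $P\in\cP$, the set $\phi^{-1}(P)$ is covered by the images of
at most $C_0L^{d/r}$ maps $\theta:Q\to Q$ of class $C^r$ with
$\|d\theta\|_\infty\le\frac12$ and $\|\phi\circ\theta\|_r\le1$.
\item For each $J\ge1$, the set $\phi(\{t\in Q:\ext{d\phi_t}\le J\})$ meets at
most $C_0L^{d/r}J$ cubes of $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: polynomial approximation.}
Cut $Q$ into $l^d$ equal cubes, where $l=\lceil\sqrt d\,L^{1/r}\rceil$, and
compose $\phi$ with the homothety from $Q$ onto one of them.  This does not
increase $\ext{d\phi}$ at corresponding points, and it brings
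$\|d^r\phi\|_\infty$ down to at most $d^{-r/2}$.  It suffices to prove (a)
and (b) for the new map, with $C$ in place of $C_0L^{d/r}$.  Its Taylor
polynomial $T$ of degree $r-1$ at the origin satisfies
\[
 \|d^s(\phi-T)\|_\infty\le1\qquad(0\le s\le r).
\]

\medskip\noindent\emph{Step 2: proof of \textnormal{(a)}.}
After a translation, $P=[0,1)^D$.  Then $\phi^{-1}(P)$ lies in the compact set
$Q\cap T^{-1}([-2,2]^D)$.  Apply Theorem~\ref{thm:YG} to the graph of $T$ over
this set.  It yields at most $C$ maps $\theta:Q\to Q$ that cover
$\phi^{-1}(P)$, with $\|\theta\|_r\le1$ and $\|T\circ\theta\|_r\le1$.  By the
chain rule,
\[
 \|\phi\circ\theta\|_r\le\|T\circ\theta\|_r+\|(\phi-T)\circ\theta\|_r\le C .
\]
Subdividing the domain of each $\theta$ into a bounded number of cubes
gives (a).

\medskip\noindent\emph{Step 3: volumes of projections.}
Let $Z$ be the set of $t\in Q$ at which every minor of $dT_t$ has modulus at
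most $2^dJ$.  It is compact and semialgebraic of complexity at most $C$, and
it contains $\{\ext{d\phi}\le J\}$ by \eqref{eq:wedge}.  Since
$\|\phi-T\|_\infty\le1$, part (b) will follow once $Y:=T(Z)$ is covered by
$CJ$ unit cubes.

For a nonempty $I\subset\{1,\dots,D\}$, let $\pi_I:\R^D\to\R^I$ be the
coordinate projection.  In each nonempty fiber of $\pi_I\circ T|_Z$ select the
lexicographically least point.  The selected points form a semialgebraic set
of complexity at most $C$.  Its dimension is at most $|I|$, because
$\pi_I\circ T$ maps it bijectively onto $\pi_IY$.  By Theorem~\ref{thm:YG} it
is covered by at most $C$ maps $\theta:[0,1]^{|I|}\to Z$ with
$\|d\theta\|_\infty\le1$.  The Cauchy--Binet formula gives
$|\det d(\pi_I\circ T\circ\theta)|\le CJ$.  Hence
\begin{equation}\label{eq:proj}
 \Leb_{|I|}(\pi_IY)\le CJ .
\end{equation}

\medskip\noindent\emph{Step 4: counting cubes.}
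The left side of \eqref{eq:proj} is the mean, over $u\in[0,1)^D$, of the
number of points of $\pi_IY\cap\pi_I(u+\Z^D)$.  Choose $u$ for which the sum
of these numbers over all $I$ is at most $CJ$.  Consider the closed unit
cubes with vertices in $u+\Z^D$, and their faces of all dimensions
$0,\dots,D$.  The affine span $V$ of a face is either $\R^D$ or a fiber of
some $\pi_I$ over a point of $\pi_I(u+\Z^D)$.  So at most $CJ$ of these spans
meet $Y$.  For each of them, $Y\cap V=T(Z\cap T^{-1}V)$ has at most $C$
connected components.

In every cube that meets $Y$, choose a face of least dimension meeting $Y$,
and let $V$ be its span.  The relative boundary of this face misses $Y$, so
its relative interior contains a whole component of $Y\cap V$.  Distinct
faces have disjoint relative interiors, so at most $CJ$ faces are chosen.
Each belongs to at most $2^D$ cubes.  Thus at most $CJ$ cubes meet $Y$.
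\end{proof}

\section{An entropy bound for a fixed iterate}\label{sec:fixed}

For a finite measure $\alpha$ and finite partitions $\cP,\cA$, write
\[
 \Ent_\alpha(\cP\mid\cA):=-\sum_{A\in\cA,\ P\in\cP}
 \alpha(A\cap P)\log\frac{\alpha(A\cap P)}{\alpha(A)},
\]
omitting the terms of zero mass.  This is homogeneous in $\alpha$ and
continuous in the numbers $\alpha(A\cap P)$, and it does not increase when
$\cA$ is refined.  If $\nu$ is a probability and $\cB$ is a third finite
partition, then
\begin{equation}\label{eq:split}
\begin{split}
 \Ent_\nu(\cP\mid\cA)&\le\Ent_\nu(\cB)+\Ent_\nu(\cP\mid\cA\vee\cB)\\
 &\le\log\#\cB+\sum_{B\in\cB}\Ent_{\nu|_B}(\cP\mid\cA).
\end{split}
\end{equation}
For a diffeomorphism $g$ put $\cP_g^m:=\bigvee_{i=0}^{m-1}g^i\cP$.  This
partition records the last $m$ atoms visited.  Standard properties of entropy
are taken from~\cite{Walters}.

\begin{proposition}[Ruelle's inequality on a set]\label{prop:fixed}
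Let $r\ge2$ and $L\ge2$, and let $\mathscr U\subset\Diff^r(M)$ be a
$C^r$-bounded family whose members satisfy $\|dg\|_\infty\le L$.  There is
$\eps>0$ such that
\begin{equation}\label{eq:fixed}
 h_\nu(g)\le\Ent_{\nu|_{B^c}}(g^{-1}\cP\mid\cP_g^m)
 +\int_B\Psi_g(x,E^u(x))\dd\nu(x)+\frac{3d}r\log L+C
\end{equation}
for every $g\in\mathscr U$, every $g$-invariant measure $\nu$ of mass at most
one, every Borel set $B\subset M$, every $\eps$-grid $\cP$ and every $m\ge1$.
The constant $C$ depends only on $r,d,D$.
\end{proposition}

The set $B$ need not be invariant.

\begin{proof}
By homogeneity we may assume that $\nu$ is a probability.  Extend each
$g\in\mathscr U$ to a neighborhood of $M$ by composing it with the
nearest-point projection.  At points of $M$, the derivative of the extension
still has norm at most $L$.  If $\sigma:Q\to M$ has
$\|\sigma\|_r\le\eps\le1$, the chain rule gives
$d^s(g\circ\sigma)=dg\circ d^s\sigma+O(\eps^2)$ for $1\le s\le r$, uniformly
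on $\mathscr U$.  We can therefore fix $\eps>0$ such that
\begin{equation}\label{eq:scale}
 \|\sigma\|_r\le\eps\quad\Longrightarrow\quad
 \|\eps^{-1}g\circ\sigma\|_r\le2L\qquad(g\in\mathscr U).
\end{equation}
Put $R:=4^dC_0(2L)^{d/r}$.

\medskip\noindent\emph{Step 1: nested partitions and their charts.}
We construct successively finer finite Borel partitions
$\cA_0,\cA_1,\dots$ of $M$.  Each $A\in\cA_j$ comes with a $C^r$ map
$\psi_A:Q\to M$, not necessarily injective, such that
\begin{equation}\label{eq:charts}
 A\subset\psi_A(Q),\qquad\|g^j\circ\psi_A\|_r\le\eps,\qquad
 \|d(g^i\circ\psi_A)\|_\infty\le2^{i-j}\eps\quad(0\le i\le j).
\end{equation}
To obtain $\cA_0$, cover $M$ by the images of finitely many maps $\psi$ with
$\|\psi\|_r\le\eps$, and remove the overlaps.  Given $A\in\cA_j$, set
\[
 \phi_A:=\eps^{-1}g^{j+1}\circ\psi_A .
\]
By \eqref{eq:scale}, $\|\phi_A\|_r\le2L$.  For each $P\in\cP$, apply
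Lemma~\ref{lem:yomdin}(a) to $\phi_A$ and the unit cube $\eps^{-1}P$.  It
covers $A\cap g^{-j-1}P$ by the images of at most $R$ maps
$\psi_A\circ\theta$, and these maps satisfy the bounds in \eqref{eq:charts}
at level $j+1$.  Split $A\cap g^{-j-1}P$ according to the first of these
images that contains a given point.  The resulting sets form $\cA_{j+1}$.

Thus $\cA_j$ refines $g^{-i}\cP$ for $1\le i\le j$, and
\begin{equation}\label{eq:increment}
 \Ent_\nu(\cA_{j+1})-\Ent_\nu(\cA_j)
 \le\Ent_\nu(g^{-j-1}\cP\mid\cA_j)+\log R .
\end{equation}

\medskip\noindent\emph{Step 2: the partitions capture the entropy.}
Let $\cQ$ be a finite partition of $M$ with $\nu(\partial\cQ)=0$.  Let
$\delta_s$ be the measure of the set of points within Euclidean distance
$2^{-s}\eps\sqrt d$ of an atom of $\cQ$ other than their own.  Then
$\delta_s\to0$ as $s\to\infty$.  For $A\in\cA_N$ and $0\le i\le N$, the set
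$g^iA$ has diameter at most $2^{i-N}\eps\sqrt d$ by \eqref{eq:charts}.  So
the atoms of $\cA_N$ that are cut by $g^{-i}\cQ$ have total measure at most
$\delta_{N-i}$, and
\[
 \Ent_\nu\Bigl(\bigvee_{i=0}^{N-1}g^{-i}\cQ\Bigr)
 \le\Ent_\nu(\cA_N)+\sum_{i=0}^{N-1}\delta_{N-i}\log\#\cQ
 =\Ent_\nu(\cA_N)+o(N).
\]
Such partitions $\cQ$ exist with arbitrarily small diameter.  With
\eqref{eq:increment}, this gives
\begin{equation}\label{eq:next}
 h_\nu(g)\le\limsup_{j\to\infty}\Ent_\nu(g^{-j-1}\cP\mid\cA_j)+\log R .
\end{equation}

\medskip\noindent\emph{Step 3: the charts align with the unstable space.}
For a regular point $x$, let $\Pi_x$ be the projection onto $E^{cs}(x)$ along
$E^u(x)$, and put
\[
 \Omega_j:=\{x\text{ regular}:\|dg_x^j\circ\Pi_x\|\le2^j/L\}.
\]
The exponents on $E^{cs}$ are nonpositive, so $\nu(\Omega_j)\to1$.

Let $A\in\cA_j$ and $x\in A\cap\Omega_j$.  Choose $t\in Q$ with
$\psi_A(t)=x$, and consider the linear maps
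\[
 V:=\eps^{-1}dg_x^j\circ(d\psi_A)_t,\qquad
 W:=\eps^{-1}dg_x^j\circ\Pi_x\circ(d\psi_A)_t .
\]
By \eqref{eq:charts} with $i=j$ and $i=0$, we have $\|V\|\le1$ and
$\|W\|\le1/L$.  The difference $V-W$ takes values in $E^u(g^jx)$.  Moreover
$(d\phi_A)_t=dg\circ V$ and $\|dg\circ W\|\le1$.  Hence \eqref{eq:wedge}
gives $\ext{(V-W)}\le2^d$ and
\begin{equation}\label{eq:align}
 \ext{(d\phi_A)_t}\le2^d\ext{\bigl(dg\circ(V-W)\bigr)}
 \le4^d\ext{(dg|_{E^u(g^jx)})}.
\end{equation}

For $0\le i\le\lceil d\log L\rceil$, let $B_i$ be the set of regular points
$y\in B$ with $\lceil\Psi_g(y,E^u(y))\rceil=i$.  These sets partition the
regular points of $B$.  By \eqref{eq:align} and Lemma~\ref{lem:yomdin}(b),
applied to $\phi_A$ with $J=4^de^i$, for every $A\in\cA_j$
\begin{equation}\label{eq:count}
 A\cap\Omega_j\cap g^{-j}B_i\ \text{ meets at most }Re^i
 \text{ atoms of }g^{-j-1}\cP .
\end{equation}

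\medskip\noindent\emph{Step 4: the information in the next cube.}
Let $j\ge m$.  We apply \eqref{eq:split} to
$\Ent_\nu(g^{-j-1}\cP\mid\cA_j)$, with the partition $\cB$ formed by
\[
 g^{-j}B^c,\qquad\Omega_j\cap g^{-j}B_i\quad(0\le i\le\lceil d\log L\rceil),
 \qquad g^{-j}B\setminus\Omega_j .
\]
Since $\cA_j$ refines $g^{-j}\cP_g^m$ and $\nu$ is invariant, the first set
contributes at most
\[
 \Ent_{\nu|_{g^{-j}B^c}}(g^{-j-1}\cP\mid g^{-j}\cP_g^m)
 =\Ent_{\nu|_{B^c}}(g^{-1}\cP\mid\cP_g^m).
\]
By \eqref{eq:count}, the sets of the second kind contribute at most
\[
 \sum_i\nu(B_i)(i+\log R)\le\int_B\Psi_g(x,E^u(x))\dd\nu(x)+1+\log R .
\]
The last set contributes at most $(1-\nu(\Omega_j))\log\#\cP$, which tends to
zero.  Substituting in \eqref{eq:next} gives \eqref{eq:fixed} with the error
term
\[
 2\log R+1+\log(d\log L+4).
\]
This is at most $\frac{3d}r\log L+C$, because $\log y\le y/r+\log r$ for all
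$y>0$.
\end{proof}

\section{Entropic continuity}\label{sec:continuity}

\subsection{Proof of Theorem~\ref{thm:C}}

The measure $\wh\eta$ is $F_f$-invariant, so $\mu:=\pi_*\wh\eta$ is
$f$-invariant.  Choose $L_0\ge2$ bounding all the norms $\|df_n\|_\infty$.
Fix integers $r\ge2$ and $p,m\ge1$, and put $g_n=f_n^p$ and $g=f^p$.  The
maps $g_n$ and $f_n$ have the same unstable spaces.  Let $\eps$ be given by
Proposition~\ref{prop:fixed} for $\mathscr U=\{g_n\}$ and $L=L_0^p$.  Choose
an $\eps$-grid $\cP$ whose bounding hyperplanes are $\mu$-null; almost every
translate of a grid has this property.  Neither $\eps$ nor $\cP$ depends on
$m$.  We claim that, for every Borel set $B\subset\wh M$,
\begin{equation}\label{eq:limit}
 p\limsup_{n\to\infty}h_{\nu_n}(f_n)
 \le\Ent_{\alpha}(g^{-1}\cP\mid\cP_g^m)+\int_B\Psi_g\dd\wh\eta
 +\frac{3dp}r\log L_0+C,
\end{equation}
where $\alpha:=\pi_*(\wh\eta|_{B^c})$.

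Suppose first that $\wh\eta(\partial B)=0$.  Apply \eqref{eq:fixed} to $g_n$,
$\nu_n$ and the set of $f_n$-regular points $x$ with $(x,E^u(x))\in B$.  Its
left side is $p\,h_{\nu_n}(f_n)$.  The integral in it is
$\int_B\Psi_{g_n}\dd\wh\nu_n^u$, which tends to $\int_B\Psi_g\dd\wh\eta$.
The conditional entropy in it is taken with respect to
$\alpha_n:=\pi_*(\wh\nu_n^u|_{B^c})$, and $\alpha_n\to\alpha$.  The images of
$\alpha_n$ under
\[
 x\longmapsto(g_nx,\,x,\,g_n^{-1}x,\dots,g_n^{1-m}x)
\]
converge to the corresponding image of $\alpha$.  That image does not charge
the boundary of any product of cubes of $\cP$, since $\alpha\le\mu$ and $\mu$
is invariant.  So the masses of these products converge, and
\[
 \Ent_{\alpha_n}(g_n^{-1}\cP\mid\cP_{g_n}^m)\longrightarrow
 \Ent_\alpha(g^{-1}\cP\mid\cP_g^m).
\]
This proves \eqref{eq:limit} when $\wh\eta(\partial B)=0$.  Such sets are
dense among Borel sets for the pseudometric $\wh\eta(B\triangle B')$, and the
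right side of \eqref{eq:limit} is continuous for this pseudometric.  The
claim follows.

Now let $B$ be $F_f$-invariant.  Then $\alpha$ is $f$-invariant, and
\[
 \lim_{m\to\infty}\Ent_\alpha(g^{-1}\cP\mid\cP_g^m)
 =h_\alpha(g,\cP)\le p\,h_\alpha(f).
\]
Dividing \eqref{eq:limit} by $p$, we obtain
\[
 \limsup_{n\to\infty}h_{\nu_n}(f_n)\le h_\alpha(f)
 +\int_B\frac1p\Psi_{f^p}\dd\wh\eta+\frac{3d}r\log L_0+\frac Cp .
\]
The integrand lies in $[0,d\log L_0]$ and tends to $\Sigma_f$ almost
everywhere, and $C$ does not depend on $p$.  Let $p\to\infty$ and then
$r\to\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:A}}\label{subsec:A}

By \eqref{eq:k} we may assume \eqref{eq:weak-gap}.  At $f$-regular points put
\[
 \ell(x):=\max_{0\le q\le d-1,\ q\ne k}S_q(x)\ge0 .
\]

\medskip\noindent\emph{Step 1: two consequences of the gap.}
The ergodic decomposition of an invariant measure $\alpha\le\mu$ is
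absolutely continuous with respect to $\tau_\mu$.  Integrating
\eqref{eq:weak-gap} therefore gives
\begin{equation}\label{eq:sub}
 h_\alpha(f)>\int\ell\dd\alpha
 \qquad\text{for every nonzero invariant }\alpha\le\mu .
\end{equation}
Next, let an ergodic measure $\rho$ have exactly $q$ positive exponents.
Ruelle's inequality gives $h_\rho(f)\le S_q(\rho)$.  If $q=d$, the same
inequality for $f^{-1}$ gives $h_\rho(f)=0$.  So \eqref{eq:weak-gap} forces
$\dim E^u(x)=k$ for $\mu$-almost every $x$.

\medskip\noindent\emph{Step 2: entropy in each unstable dimension.}
Pass to any subsequence along which $\wh\nu_n^u$ converges, say to
$\wh\eta$.  This measure is $F_f$-invariant and projects to $\mu$.  Let
$\nu_{n,q}$ be the restriction of $\nu_n$ to the set where the unstable space
of $f_n$ has dimension $q$.  As $\wh M_q$ is open and closed in $\wh M$, the
unstable lifts of $\nu_{n,q}$ converge to $\wh\eta|_{\wh M_q}$.  Consider the
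invariant Borel set
\[
 G:=\{(x,E)\in\wh M_k:x\text{ is $f$-regular and }E=E^u(x)\}.
\]

For almost every $(x,E)\in\wh M_k\setminus G$, Step~1 shows that
$E\not\subset E^u(x)$.  By Lemma~\ref{lem:planes}, $E$ then selects fewer
than $k$ positive exponents, so $\Sigma_f(x,E)\le\ell(x)$.
Theorem~\ref{thm:C}, applied to $\nu_{n,k}$ and $B=\wh M_k\setminus G$, gives
\begin{equation}\label{eq:index-k}
 \limsup_{n\to\infty}h_{\nu_{n,k}}(f_n)\le h_{\pi_*(\wh\eta|_G)}(f)
 +\int_{\wh M_k\setminus G}\ell\circ\pi\dd\wh\eta .
\end{equation}
For $q\notin\{k,d\}$, Ruelle's inequality and \eqref{eq:Splus} bound
$h_{\nu_{n,q}}(f_n)$ by $\int_{\wh M_q}\Phi_{f_n}\dd\wh\nu_n^u$.  These
integrals converge to $\int_{\wh M_q}\Phi_f\dd\wh\eta$, which is at most
$\int_{\wh M_q}S_q\circ\pi\dd\wh\eta$ by Lemma~\ref{lem:planes}.  Hence
\begin{equation}\label{eq:index-q}
 \limsup_{n\to\infty}h_{\nu_{n,q}}(f_n)
 \le\int_{\wh M_q}\ell\circ\pi\dd\wh\eta .
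\end{equation}
This also holds for $q=d$, since $h_{\nu_{n,d}}(f_n)=0$ by Ruelle's
inequality for $f_n^{-1}$.

\medskip\noindent\emph{Step 3: identification of the limit.}
Let $\alpha:=\pi_*(\wh\eta|_{G^c})$.  Add \eqref{eq:index-k} to the
inequalities \eqref{eq:index-q} for $q\ne k$.  Since the entropies converge,
\[
 h_{\mu-\alpha}(f)+h_\alpha(f)=h_\mu(f)=\lim_{n\to\infty}h_{\nu_n}(f_n)
 \le h_{\mu-\alpha}(f)+\int\ell\dd\alpha .
\]
All terms are finite, so \eqref{eq:sub} forces $\alpha=0$.  Thus $\wh\eta$ is
carried by $G$, that is, $\wh\eta=\wh\mu^u$.  By compactness the whole
sequence $\wh\nu_n^u$ converges to $\wh\mu^u$.  Finally, \eqref{eq:Splus} and
the uniform convergence of $\Phi_{f_n}$ give
$S^+(\nu_n,f_n)\to S^+(\mu,f)$.\qed

\section{Stable SPR and maximal measures}\label{sec:SPR}

Fix $g\in\Se$, let $k$ be as in \eqref{eq:k} for $g$, and put
\[
 \chi:=\tfrac13\bigl(\htop(g)-\lsec(g)\bigr)>0 .
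\]
Call $(g_n,\nu_n)$ a \emph{maximizing sequence with limit $\mu$} if
$g_n\to g$ in $\Diff^\infty(M)$, $\nu_n\in\cM(g_n)$, $\nu_n\to\mu$ and
$h_{\nu_n}(g_n)\to\htop(g)$.  The lift $\wh\nu^{cs}$ is defined like
$\wh\nu^u$, with $E^{cs}$ in place of $E^u$.

\subsection{Uniform Pesin blocks}

\begin{lemma}[Convergence of both lifts]\label{lem:both}
The limit $\mu$ of a maximizing sequence is an MME of $g$, and
$\chi_k\ge3\chi$, $\chi_{k+1}\le-3\chi$ hold $\mu$-almost everywhere.
Moreover,
\[
 S^+(\nu_n,g_n)\to S^+(\mu,g),\qquad
 \wh\nu_n^u\to\wh\mu^u,\qquad\wh\nu_n^{cs}\to\wh\mu^{cs}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:usc}, $\mu$ is an MME, and hence so is almost every ergodic
component.  Thus \eqref{eq:gap} holds, and Theorem~\ref{thm:A} gives the first
two limits.  By Step~1 of Section~\ref{subsec:A}, almost every component has
$k$ positive exponents and satisfies $S_k\ge\htop(g)$.  Then \eqref{eq:k}
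gives $\chi_k=S_k-S_{k-1}\ge3\chi$, and also
$\chi_{k+1}=S_{k+1}-S_k\le-3\chi$ if $k+1<d$.  If $k+1=d$, Ruelle's inequality
for $g^{-1}$ gives $\chi_d\le-\htop(g)\le-3\chi$.

Let $\wh\eta$ be a limit point of $\wh\nu_n^{cs}$.  It is invariant and
projects to $\mu$.  It is carried by $\wh M_{d-k}$, because
$\wh\nu_n^{cs}(\wh M_{d-k})=\wh\nu_n^u(\wh M_k)\to1$.  Furthermore,
\begin{align*}
 \int\Phi_g\dd\wh\eta
 &=\lim_{n\to\infty}\Bigl(\int\log|\det dg_n|\dd\nu_n-S^+(\nu_n,g_n)\Bigr)\\
 &=\int(\chi_{k+1}+\dots+\chi_d)\dd\mu .
\end{align*}
The $d-k$ exponents selected by $E$ in Lemma~\ref{lem:planes} have sum at
least $\chi_{k+1}+\dots+\chi_d$, with equality only if $E=E^{cs}(x)$.  Hence
$\wh\eta=\wh\mu^{cs}$.
\end{proof}

\begin{lemma}[Limits of Pesin blocks]\label{lem:closed}
Let $0<\eps<\chi$, let $g_n\to g$ in $C^1$, and let
$x_n\in\Lambda_{g_n}(\chi,\eps,K)$ converge to $x$.  Then
$x\in\Lambda_g(\chi,\eps,K)$, the splitting at $x$ is unique, and the
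splittings at $x_n$ converge to it.
\end{lemma}

\begin{proof}
Any subsequential limits $E^-,E^+$ of the subspaces at $x_n$ have
complementary dimensions and satisfy \eqref{eq:block} for $g$.  Taking $j=m$
gives $|dg^mv|\ge K^{-1}e^{(\chi-\eps)m}|v|$ for $v\in E^+$, whereas
$dg^mv\to0$ for $v\in E^-$.  So $T_xM=E^-\oplus E^+$, and $E^-$ is the set of
vectors with bounded forward orbit.  Likewise $E^+$ is the set of vectors
with bounded backward orbit.
\end{proof}

The proof applies to any $C^1$ diffeomorphism in place of $g$, so all blocks
with $\eps<\chi$ are compact.  The next proposition is a version for varying
maps of the passage from continuity of exponents to SPR in
\cite[Theorem~3.1]{SPR}.  Once the lifts converge, it follows from the
maximal ergodic inequality.

\begin{proposition}[Blocks of large measure]\label{prop:tight}
Let $(g_n,\nu_n)$ be a maximizing sequence, and let $0<\eps<\chi$ and
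$\delta>0$.  There is $K$ such that
$\nu_n(\Lambda_{g_n}(\chi,\eps,K))>1-\delta$ for all large $n$.
\end{proposition}

\begin{proof}
Put $c:=2\chi+\sup_n\log\max\{\|dg_n\|_\infty,\|dg_n^{-1}\|_\infty\}$ and
$\log^+t:=\log\max\{1,t\}$.  For $p\ge1$ define, using the Oseledets spaces
of $g_n$,
\[
 w_n(x):=\frac1p\log^+\bigl(e^{2\chi p}\|dg_n^p|_{E^{cs}(x)}\|\bigr)
 +\frac1p\log^+\bigl(e^{2\chi p}\|dg_n^{-p}|_{E^u(x)}\|\bigr),
\]
and define $w$ in the same way for $g$.  Then $0\le w\le2c$.  By
Lemma~\ref{lem:both}, $w\to0$ as $p\to\infty$, almost everywhere for the
limit measure $\mu$.  Fix $p$ with $\int w\dd\mu<\delta\eps/4$.  Since both
lifts converge, $\int w_n\dd\nu_n<\delta\eps/4$ for large $n$.  Apply the
maximal ergodic inequality at level $\eps/2$ to $g_n$ and to $g_n^{-1}$.  It
gives a set of regular points $x$, of $\nu_n$-measure greater than
$1-\delta$, on which
\begin{equation}\label{eq:maximal}
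 \sum_{|i|\le N}w_n(g_n^ix)\le\eps(N+1)\qquad(N\ge0).
\end{equation}

The functions $a_m(y):=\log(e^{2\chi m}\|dg_n^m|_{E^{cs}(y)}\|)$ are
subadditive along orbits, with $a_1\le c$ and $a_p\le p\,w_n$.  For
$0\le s<p$, cut the time interval $[0,m)$ into blocks of length $p$ that
start at times congruent to $s$ modulo $p$, and at most $2p$ single steps.
Averaging the resulting bounds over $s$ and using $w_n\ge0$, we get
\[
 a_m(y)\le2pc+\sum_{i=0}^{m-1}w_n(g_n^iy).
\]
For $y=g_n^jx$ with $x$ as in \eqref{eq:maximal}, the right side is at most
$2pc+\eps(|j|+m+1)$.  As $\eps<\chi$, this is the first bound in
\eqref{eq:block}, with $E^-=E^{cs}(x)$ and $K=e^{2pc+\eps}$.  The same
argument for $g_n^{-1}$ and $E^+=E^u(x)$ gives the second bound.
\end{proof}

\subsection{Separation of maximal measures}

We now use three results of nonuniformly hyperbolic theory, on which the
proof in \cite{Source} also depends.  An ergodic measure is
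\emph{hyperbolic} if it has no zero exponent.

\begin{enumerate}[label=\textnormal{(H\arabic*)},leftmargin=12mm]
\item\label{H:katok}
\emph{Katok's horseshoes} (\cite{Katok}; see \cite{ACW} for arbitrary
dimension).  If $\rho$ is an ergodic hyperbolic measure of positive entropy
for a $C^2$ diffeomorphism $f$, then for every $\delta>0$ there is a locally
maximal hyperbolic set of topological entropy greater than
$h_\rho(f)-\delta$.

\item\label{H:pesin}
\emph{Pesin's stable manifold theorem} (\cite{Pesin},
\cite[Chapters~7 and~8]{BP}).  Let $\mathscr U$ be a family of
diffeomorphisms that, together with their inverses, are bounded in $C^2$.
Given $\chi>0$, there is $\eps\in(0,\chi)$ such that to all $K,\kappa>0$
corresponds a radius $r_0>0$ with the following property.  For
$f\in\mathscr U$ and $x\in\Lambda_f(\chi,\eps,K)$, the stable manifold
$W^s(x)$ contains the image under $\exp_x$ of the graph of a $C^1$ map
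$\{v\in E^-:|v|<r_0\}\to E^+$ that is $\kappa$-Lipschitz and vanishes at $0$.
The symmetric statement holds for $W^u(x)$.

\item\label{H:unique}
\emph{Uniqueness in a homoclinic class}
(\cite[Propositions~2.8 and~2.14]{SPR}, extending
\cite[Corollary~3.3]{BCSMME}).  Two distinct ergodic hyperbolic MMEs of a
$C^2$ diffeomorphism are carried by distinct Borel homoclinic classes $X$ and
$X'$.  In particular, there are no points $x\in X$ and $x'\in X'$ for which
$W^s(x)\cap W^u(x')$ and $W^u(x)\cap W^s(x')$ both contain a point of
transverse intersection.
\end{enumerate}

The constants in \ref{H:pesin} depend on $f$ only through its $C^2$ bounds,
since the theorem is proved for sequences of local maps.  The usual
hypothesis on angles follows from \eqref{eq:block}.  Indeed, with
$K_j=Ke^{\eps|j|}$, unit vectors $v^\pm\in df^jE^\pm$ satisfy
$\|df\|_\infty^m\,|v^+-v^-|\ge K_j^{-1}e^{(\chi-\eps)m}-K_j$ for all $m\ge0$.
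For $\eps\le\chi/2$, this bounds $|v^+-v^-|$ from below by a constant times a
fixed negative power of $K_j$.

Invariant manifolds of uniform size keep distinct MMEs apart.  For surfaces
this idea is used in \cite{BCSMME,BLY}.  In the following form it yields both
finiteness and semicontinuity.

\begin{lemma}[Distinct MMEs have singular limits]\label{lem:singular}
Let $(g_n,\rho_n)$ and $(g_n,\rho_n')$ be maximizing sequences with limits
$\rho$ and $\rho'$.  If $\rho_n$ and $\rho_n'$ are distinct ergodic MMEs of
$g_n$ for every $n$, then $\rho$ and $\rho'$ are mutually singular.
\end{lemma}

\begin{proof}
Take $\eps$ from \ref{H:pesin} for $\mathscr U=\{g_n\}$, and let
$0<\delta<1$.  By Proposition~\ref{prop:tight} there is $K$ such that, for
large $n$, both $\rho_n$ and $\rho_n'$ give mass greater than $1-\delta$ to
$\Lambda_n:=\Lambda_{g_n}(\chi,\eps,K)$.  In particular both are hyperbolic.
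Let $X_n$ and $X_n'$ be their classes.  We claim that
\begin{equation}\label{eq:apart}
 \liminf_{n\to\infty}\dist(X_n\cap\Lambda_n,\,X_n'\cap\Lambda_n)>0 .
\end{equation}
Otherwise, along a subsequence, points $x_n\in X_n\cap\Lambda_n$ and
$x_n'\in X_n'\cap\Lambda_n$ converge to a common limit $x$.  By
Lemma~\ref{lem:closed}, their splittings converge to the splitting at $x$.
Apply \ref{H:pesin} with $\kappa$ small compared with the angle of that
splitting.  The local stable and unstable disks at $x_n$ and $x_n'$ are then
graphs of small slope and fixed radius over nearly the same complementary
subspaces, and the distance between their centers tends to zero.  For large
$n$, the stable disk of each point therefore meets the unstable disk of the
other transversally.  This contradicts \ref{H:unique}.

Along a subsequence, $\rho_n|_{\Lambda_n}$ and $\rho_n'|_{\Lambda_n}$
converge to measures $\alpha\le\rho$ and $\alpha'\le\rho'$, each of mass at
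least $1-\delta$.  Their supports are disjoint by \eqref{eq:apart}.  So the
support of $\alpha$ has $\rho$-measure at least $1-\delta$ and
$\rho'$-measure at most $\delta$.  Since $\delta$ is arbitrary, $\rho$ and
$\rho'$ are mutually singular.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

By \eqref{eq:usc}, every $C^\infty$ diffeomorphism has an MME, and hence an
ergodic one.  We prove each assertion at the fixed map $g\in\Se$.  Items (2),
(4) and (5) are deduced as in~\cite{Source}.

(1) The blocks increase with $\eps$, so it suffices to treat $0<\eps<\chi$.
Suppose that the SPR condition fails for such an $\eps$ with $\tau=\frac12$.
Then for each $n$ there is an ergodic $\nu_n\in\cM(g)$ with
$h_{\nu_n}(g)>\htop(g)-\frac1n$ and
$\nu_n(\Lambda_g(\chi,\eps,n))\le\frac12$.  A convergent subsequence is
maximizing, and it contradicts Proposition~\ref{prop:tight}.

(2) Let $g_n\to g$.  Applying \eqref{eq:usc} to convergent subsequences of
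MMEs of $g_n$ gives $\limsup\htop(g_n)\le\htop(g)$.  An ergodic MME of $g$
has positive entropy, and it is hyperbolic by Lemma~\ref{lem:both} applied to
a constant sequence.  The hyperbolic sets given by \ref{H:katok} persist under
$C^1$-small perturbations, with the same entropy.  Hence
$\liminf\htop(g_n)\ge\htop(g)$.  This argument does not require $g_n\in\Se$.
Each $\lambda_q$ is an infimum of continuous functions, so $\lsec$ is upper
semicontinuous, and it follows that $\Se$ is open.

(3) If $g$ had infinitely many ergodic MMEs, some sequence $(\rho_n)$ of
distinct ones would converge.  Lemma~\ref{lem:singular} with $g_n=g$ and
$\rho_n'=\rho_{n+1}$ would make its limit singular to itself.  So $g$ has a
finite number $N$ of ergodic MMEs.

Suppose that $g_n\to g$ and that each $g_n$ has $N+1$ distinct ergodic MMEs.
By (2), after passing to a subsequence they form $N+1$ maximizing sequences.
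By Lemmas~\ref{lem:both} and~\ref{lem:singular}, the limits are $N+1$
pairwise singular MMEs of $g$.  This is impossible, since they are convex
combinations of the same $N$ measures.

(4) The first assertion is contained in Lemma~\ref{lem:both}.  By (2), a
convergent sequence of MMEs of maps $g_n\to g$ is maximizing.  This gives
the second assertion.

(5) By (3), every map near $f$ has exactly one ergodic MME, and hence exactly
one MME.  By (4), the map $g\mapsto\mu_g$ has closed graph.  It takes values
in a compact space, so it is continuous.  The continuity of
$h_{\mu_g}(g)$ and of $S^+(\mu_g,g)$ follows from (2) and (4).\qed

\begin{thebibliography}{99}
\footnotesize

\bibitem{Source}
\emph{Entropic continuity of Lyapunov exponents in arbitrary dimension},
preprint, arXiv:2611.34165, 2026.

\bibitem{ACW}
A.~Avila, S.~Crovisier and A.~Wilkinson,
\emph{$C^1$ density of stable ergodicity},
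Adv. Math. 379 (2021), 107496.

\bibitem{BP}
L.~Barreira and Ya.~Pesin,
\emph{Nonuniform Hyperbolicity}, Cambridge University Press, 2007.

\bibitem{BOB}
S.~Ben Ovadia and D.~Burguet,
\emph{Generalized $u$-Gibbs measures for $C^\infty$ diffeomorphisms},
arXiv:2506.18238.

\bibitem{BN}
G.~Binyamini and D.~Novikov,
\emph{The Yomdin--Gromov algebraic lemma revisited},
Arnold Math. J. 7 (2021); arXiv:2009.02082.

\bibitem{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy,
\emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BurguetAlg}
D.~Burguet,
\emph{A proof of Yomdin--Gromov's algebraic lemma},
Israel J. Math. 168 (2008), 291--316.

\bibitem{BurguetCr}
D.~Burguet,
\emph{Maximal measure and entropic continuity of Lyapunov exponents for
$C^r$ surface diffeomorphisms with large entropy}, arXiv:2202.07266.

\bibitem{Buzzi97}
J.~Buzzi,
\emph{Intrinsic ergodicity of smooth interval maps},
Israel J. Math. 100 (1997), 125--161.

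\bibitem{BuzziNotes}
J.~Buzzi,
\emph{Discontinuity of Lyapunov exponents vs entropy for smooth surface
diffeomorphisms}, arXiv:2606.30956.

\bibitem{BCSMME}
J.~Buzzi, S.~Crovisier and O.~Sarig,
\emph{Measures of maximal entropy for surface diffeomorphisms},
Ann. of Math. 195 (2022), 421--508.

\bibitem{BCSLyapunov}
J.~Buzzi, S.~Crovisier and O.~Sarig,
\emph{Continuity properties of Lyapunov exponents for surface
diffeomorphisms}, Invent. Math. 230 (2022), 767--849.

\bibitem{SPR}
J.~Buzzi, S.~Crovisier and O.~Sarig,
\emph{Strong positive recurrence and exponential mixing for diffeomorphisms},
arXiv:2501.07455.

\bibitem{BLY}
J.~Buzzi, C.~Luo and D.~Yang,
\emph{Continuity properties of ergodic measures of maximal entropy for $C^r$
surface diffeomorphisms}, arXiv:2412.19658.

\bibitem{DL}
A.~Delplanque and H.~Li,
\emph{Strong positive recurrence for strongly entropy expanding maps},
arXiv:2610.29814.

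\bibitem{FY}
O.~Friedland and Y.~Yomdin,
\emph{Vitushkin-type theorems}, arXiv:1302.5373.

\bibitem{Gromov}
M.~Gromov,
\emph{Entropy, homology and semialgebraic geometry},
Ast\'erisque 145--146 (1987), 225--240.

\bibitem{Katok}
A.~Katok,
\emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms},
Publ. Math. IH\'ES 51 (1980), 137--173.

\bibitem{LY}
F.~Ledrappier and L.-S.~Young,
\emph{The metric entropy of diffeomorphisms I, II},
Ann. of Math. 122 (1985), 509--539 and 540--574.

\bibitem{Newhouse}
S.~Newhouse,
\emph{Continuity properties of entropy},
Ann. of Math. 129 (1989), 215--235.

\bibitem{Oseledets}
V.~I.~Oseledets,
\emph{A multiplicative ergodic theorem},
Trans. Moscow Math. Soc. 19 (1968), 197--231.

\bibitem{Pesin}
Ya.~Pesin,
\emph{Families of invariant manifolds that correspond to nonzero
characteristic exponents},
Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976), 1332--1379.

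\bibitem{Ruelle}
D.~Ruelle,
\emph{An inequality for the entropy of differentiable maps},
Bol. Soc. Brasil. Mat. 9 (1978), 83--87.

\bibitem{TL}
D.~Tang and Z.~Li,
\emph{The Downarowicz--Newhouse bound for symbolic extension entropy},
arXiv:2612.32212.

\bibitem{Walters}
P.~Walters,
\emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem{Yomdin83}
Y.~Yomdin,
\emph{The geometry of critical and near-critical values of differentiable
mappings}, Math. Ann. 264 (1983), 495--515.

\bibitem{Yomdin87}
Y.~Yomdin,
\emph{Volume growth and entropy},
Israel J. Math. 57 (1987), 285--300.

\end{thebibliography}

\end{document}
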